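\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\theparagraph}{\arabic{paragraph}}
\newtheorem{thm}{Theorem}[paragraph]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pow}{\textsf{Pow}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\ri}{\prec\!\!\prec}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Totally unordered locales and the existence of\\ Stone-\v{C}ech compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Introduction.}
The compactification named after Stone and \v{C}ech dates from 1937. For topological spaces it requires a choice principle. For locales it does not: Banaschewski and Mulvey \cite{BM} and Johnstone \cite{J82} constructed it in every topos. Their constructions use powersets, and so do not tell how much of the theorem survives in a predicative system such as Aczel's constructive set theory CZF.

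Building on \cite{CuSC}, Curi \cite{CuE} proved three results on this question.
\begin{itemize}
\item[(A)] In CZF, the class $\Hom(X,Y)$ of continuous maps is a set if $X$ is compact regular and $Y$ is regular and set-presented.
\item[(B)] In CZF plus the Regular Extension Axiom REA, the Stone-\v{C}ech compactification $\beta X$ exists if and only if $\Hom(X,[0,1])$ is a set.
\item[(C)] CZF+REA, and several of its extensions, cannot prove that $\beta X$ exists for a non-degenerate Boolean locale $X$.
\end{itemize}
Further homsets are known to be small in stronger systems. In (A), $X$ may be locally compact in CZF+uREA+DC \cite{CuSC}, and Palmgren \cite{Pa} showed that it may be any set-presented locale in type theory with regular universes. From his principle NID of non-deterministic inductive definitions, van den Berg \cite{vdB} derived that $\Hom(X,Y)$ is set-generated for all set-presented $X,Y$; it is then a set whenever its order is discrete. In CZF itself, Aczel and Curi \cite{AC} dealt with points, that is, with $X=1$, under a separation condition $T_1^*$ weaker than regularity.

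In this paper all three results are strengthened. The main step is to find the exact range of (A). We prove in CZF, with no choice principle, no REA and no NID, that
\begin{quote}
$\Hom(X,Y)$ is a set whenever $X$ and $Y$ are set-presented and $Y$ is \emph{totally unordered}
\end{quote}
(Theorem \ref{main}). Total unorderedness is Isbell's axiom that the specialization order be trivial, here expressed by an inductive definition. It holds in all Hausdorff locales, and so in all regular ones. No weaker condition will do: in CZF+REA with the uniformity principle, it \emph{characterizes} the set-presented $Y$ for which all these homsets are sets (Theorem \ref{converse}). Neither of the two assumptions of set-presentation can be dropped.

We then remove REA from (B), and conclude that \emph{in CZF every set-presented locale has a Stone-\v{C}ech compactification}. With REA, the criterion in (B) extends from $[0,1]$ to every set-presented Hausdorff locale. Finally, (C) is sharpened to an equivalence: the existence of $\beta X$ for all $X$ amounts to a single weak form of the Powerset Axiom, of the same proof-theoretic strength as Powerset itself.

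\paragraph{Constructive Set Theory and small formulae.}
Our reference for CZF is \cite{AR}. Besides Strong Collection, the axiom that matters most here is Fullness: for all sets $a,b$ there is a set of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes one of them. CZF$_{exp}$ is the system with Exponentiation in place of Fullness, and Sep is the full Separation Scheme. `Finite' means finitely enumerable.

A \emph{rule} consists of a set of premisses and a conclusion. We use two facts from \cite{AR}. In CZF, every class of rules has a least closed class. In CZF+REA, given a set of rules on a set $A$, the least closed class $jU$ including a subset $U$ of $A$ is a set. Moreover (Set Compactness), there is a set $\mathcal C$ of subsets of $A$ such that, whenever $z\in jU$, one has $z\in jU_0$ for some $U_0\in\mathcal C$ with $U_0\subseteq U$.

The generalized uniformity principle is the following scheme, which is consistent with CZF+REA+Sep \cite{BergM}.
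\begin{description}
\item[GUP] For every set $a$, $(\forall x)(\exists y\in a)\phi$ implies $(\exists y\in a)(\forall x)\phi$.
\end{description}

Call a formula $\phi$ \emph{small} if its truth value $[\phi]=\{z\in\{\emptyset\}:\phi\}$ is a set. By Replacement, small formulae are closed under the connectives and under quantification over sets, and Separation holds for them. We write $\Omega=\Pow(\{\emptyset\})$, and identify $p\in\Omega$ with the formula $\emptyset\in p$. For $r\in\Omega$ let
$$\Omega_r=\{p\in\Omega: ((p\to r)\to r)\to p\}.$$
Thus $\Omega_\emptyset$ is the class of $\neg\neg$-stable truth values. By Exponentiation, if it is a set then so is the class of $\neg\neg$-stable subsets of any set. Rathjen \cite{Ra} proved that CZF with this \emph{negative power set axiom} has the same proof-theoretic strength as CZF with Powerset.

We close this section with an independence result, needed only to show that a hypothesis of Theorem \ref{main} cannot be omitted. Let REM be the sentence $(\forall p\in\Omega)(\neg\neg p\to p)$. The model below is Lubarsky's Kripke model over the ordinals \cite{Lu}, with a terminal node added above each ordinal.

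\begin{lem}\label{kripke}
If ZFC is consistent, CZF+REA does not prove that REM is small.
\end{lem}

\pf Work in ZFC. Let $K$ be the class of nodes $s_\alpha,l_\alpha$, for $\alpha$ an ordinal, where $s_\alpha\leq s_\beta$ and $s_\alpha\leq l_\beta$ for $\alpha\leq\beta$, and the $l_\alpha$ are maximal. Put $K^\gamma=\{k:k\geq s_\gamma\}$, and let $N_\gamma$ be the set $(K\setminus K^\gamma)\cup\{s_\gamma\}$. Let $H_\gamma$ consist of the upward closed classes that include $K^\gamma$ or are disjoint from it. These classes are coded by subsets of $N_\gamma$, and form a complete Heyting algebra. For $\gamma\leq\delta$, the inclusion $H_\gamma\subseteq H_\delta$ preserves unions, intersections and implication.

A \emph{name} is a set of pairs $(x,u)$, with $x$ a name and $u$ in some $H_\gamma$. It is a \emph{$\gamma$-name} if all the $u$ occurring hereditarily in it lie in $H_\gamma$. Every name is a $\gamma$-name for all large $\gamma$, and the $\gamma$-names form the Heyting-valued model of IZF over $H_\gamma$ \cite{Gr}. The values of $x\in y$ and $x=y$ do not depend on $\gamma$. Say that $k$ forces an atomic formula if it belongs to its value, and extend $\Vdash$ by Kripke's clauses, with quantifiers ranging over all names.

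A bounded formula whose parameters are $\gamma$-names is then forced exactly at the nodes of its value in $H_\gamma$. Hence Extensionality, Pair, Union, Infinity and Restricted Separation are inherited from the Heyting-valued models. Set Induction follows by induction on names. For the remaining axioms we prove:
\begin{itemize}
\item[$(*)$] Let $a$ be a $\gamma$-name, $k$ a node and $\mathcal N$ a class of names. Suppose that, whenever $(x,u)\in a$ and $k\leq m\in u$, there is $y\in\mathcal N$ with $m\Vdash\phi(x,y)$. Then there is $d\subseteq\mathcal N\times H_\gamma$, of cardinality at most $|a\times N_\gamma|$, such that $k$ forces $(\forall x\in a)(\exists y\in d)\phi$ and $(\forall y\in d)(\exists x\in a)\phi$.
\end{itemize}
Suppose first $k\in K^\gamma$. For each $(x,u)\in a$ with $k\in u$, choose a witness $y$ at $k$ and put $(y,K)$ in $d$. This suffices, since a class $u\in H_\gamma$ containing a node above $k$ contains $k$. Suppose next $k\notin K^\gamma$. For each $(x,u)\in a$ and each $m\in N_\gamma\cap u$ with $m\geq k$, choose a witness $y$ at $m$ and put $(y,\{k':k'\geq m\})$ in $d$. This suffices, since $k\leq k'\in u$ implies $k\leq m\leq k'$ for some $m\in N_\gamma\cap u$, namely $m=k'$ or $m=s_\gamma$.

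Strong Collection is $(*)$ with $\mathcal N$ the class of all names. For Subset Collection, which is equivalent to Fullness, let $\mathcal N$ be the domain of the second name $b$; the required set is $\{(d,K):d\subseteq\mathcal N\times H_\gamma\}$. For REA, given a $\gamma$-name $a$, take an infinite regular $\kappa>|N_\gamma|$ so large that $a$ belongs to the set $\mathcal N$ of $\gamma$-names hereditarily of cardinality less than $\kappa$. The name $\{(x,K):x\in\mathcal N\}$ is forced to be transitive and to contain $a$. It is forced to be regular because $(*)$, applied to a member of $\mathcal N$, yields $d\in\mathcal N$.

So every node forces CZF+REA. Each $l_\alpha$, being maximal, forces REM. No $s_\alpha$ does, as is shown by $p=\{(\emptyset,\{k:k>s_\alpha\})\}$. The class of nodes forcing REM therefore lies in no $H_\gamma$, and is not the value of $\emptyset\in p$ for any name $p$. \qed

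\paragraph{Small homsets of maps into totally unordered locales.}
We follow the conventions of \cite{CuE}. A \emph{locale} $X$ is a partially ordered class with finite meets and joins of subsets, the former distributing over the latter, together with a \emph{base}. This is a set $B_X\subseteq X$ such that, for each $x\in X$, the class $\dn x=\{b\in B_X:b\leq x\}$ is a set with join $x$. The formula $x\leq y$ is small, being equivalent to $\dn x\subseteq\dn y$. The locale is \emph{set-presented} if there is a function $C$ assigning to each $b\in B_X$ a set of subsets of $B_X$ such that, for $U\subseteq B_X$,
$$b\leq\bigvee U\iff(\exists V\in C(b))\,V\subseteq U.$$
The one-point locale $1$ is $\Omega$. Each $\Omega_r$ is a Boolean locale with base $\{\top\}$: joins are obtained by applying $p\mapsto((p\to r)\to r)$ to unions, and the complement of $p$ is $p\to r$.

A \emph{continuous map} $f:X\to Y$ is a function $f^-:B_Y\to X$ such that
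\begin{itemize}
\item[1.] $\bigvee_{a\in B_Y}f^-(a)=\top$,
\item[2.] $f^-(a)\wedge f^-(b)=\bigvee\{f^-(c):c\in\dn(a\wedge b)\}$,
\item[3.] $f^-(a)\leq\bigvee_{b\in U}f^-(b)$ whenever $U\subseteq B_Y$ and $a\leq\bigvee U$.
\end{itemize}
We also write $f^-$ for its extension to a frame homomorphism $Y\to X$. We put $f\leq g$ if $f^-(y)\leq g^-(y)$ for all $y$, and call $f$ \emph{dense} if $f^-(y)=\bot$ implies $y=\bot$. If $Y$ is set-presented, condition 3 need only be checked for $U\in C(a)$. Continuity is then small, so \emph{$\Hom(X,Y)$ is a set as soon as it is included in a set}.

As usual, $x^*$ is the pseudocomplement of $x$, and $x\prec y$ means $x^*\vee y=\top$. The locale $Y$ is \emph{regular} if $a=\bigvee\{c\in B_Y:c\prec a\}$ for all $a\in B_Y$.

Isbell's axiom \cite{Is}, called $T_U$ in \cite[III.1]{J82}, says that $f\leq g$ implies $f=g$ for maps into $Y$ from any locale. Equivalently, the locale of pairs $x\leq y$ of points of $Y$ is the diagonal. That locale need not be available in CZF, but its covering relation is, as a class. For $a\in Y$, let $I_a$ be the least class of pairs $(b,c)\in Y\times Y$ closed under the following rules, in which $V$ ranges over subsets of $Y$:
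\begin{itemize}
\item[(Ax)] if $b\leq a$, infer $(b,c)$;
\item[(L)] if $b\leq\bigvee V$, from $(v,c)$ for all $v\in V$ infer $(b,c)$;
\item[(R)] if $c\leq\bigvee V$, from $(b,v)$ for all $v\in V$ infer $(b,c)$;
\item[(O)] from $(b,b\wedge c)$ infer $(b,c)$.
\end{itemize}
One may read $(b,c)\in I_a$ as: if $x\leq y$, $x$ lies in $b$ and $y$ lies in $c$, then $x$ lies in $a$. We call $Y$ \emph{totally unordered} if $(\top,a)\in I_a$ for every $a\in B_Y$.

We call $Y$ \emph{Hausdorff} if the same holds with (O) replaced by
\begin{itemize}
\item[(D)] if $b\wedge c=\bot$, infer $(b,c)$.
\end{itemize}
As (L) and (R) generate the covers of $Y\times Y$, this expresses that the diagonal is closed.

\begin{lem}[CZF]\label{sep}
Regular locales are Hausdorff, and Hausdorff locales are totally unordered. Two maps $f,g:Z\to Y$ are equal in each of the following cases:
\begin{itemize}
\item[$i.$] $Y$ is totally unordered and $f\leq g$;
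\item[$ii.$] $Y$ is Hausdorff and $f\circ e=g\circ e$ for some dense $e$.
\end{itemize}
\end{lem}

\pf If $c\prec a$, then (Ax) gives $(a,c)$, (D) gives $(c^*,c)$, and (L) gives $(\top,c)$. If $Y$ is regular, (R) then gives $(\top,a)$. Rule (D) follows from (O) and (R) with $V=\emptyset$.

For any $f,g$, the class of pairs with $f^-(b)\wedge g^-(c)\leq f^-(a)$ is closed under (Ax), (L) and (R). In case $i$ it is closed under (O), because $f^-(b)\wedge g^-(c)=f^-(b)\wedge g^-(b\wedge c)$. In case $ii$ it is closed under (D), because $e^-(f^-(b)\wedge g^-(c))=e^-f^-(b\wedge c)$ and $e$ is dense. In both cases it contains $(\top,a)$ for $a\in B_Y$, so that $g\leq f$. In case $ii$, $f\leq g$ follows by symmetry. \qed

Already in ZFC, neither implication in the first sentence of the lemma can be reversed; see \cite{Ar} for a survey. The next lemma shows that our definition agrees with Isbell's when inductive definitions yield sets.

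\begin{lem}[CZF+REA]\label{generic}
For every set-presented locale $Y$ there are a set-presented locale $Z$ and maps $f\leq g:Z\to Y$ such that $f=g$ if and only if $Y$ is totally unordered.
\end{lem}

\pf Write $B=B_Y$, and consider the set of rules on $B\times B$ that infer $(b,c)$ from any one of the sets
$$V\times\{c\}\ \ (V\in C(b)),\qquad \{b\}\times V\ \ (V\in C(c)),\qquad \{b\}\times\dn(b\wedge c).$$
Let $Z$ be the class of closed subsets, and $j$ the closure operator. A closed set obeys the first two rules for arbitrary covers $V\subseteq B$; in particular, it is downward closed.

For closed $J$ and $(b_0,c_0)\in B\times B$, the set
$$J'=\{(b,c):\dn(b\wedge b_0)\times\dn(c\wedge c_0)\subseteq J\}$$
is closed. For the first two rules this follows from distributivity in $Y$. For the third, assume $\{b\}\times\dn(b\wedge c)\subseteq J'$, and let $d\in\dn(b\wedge b_0)$, $e\in\dn(c\wedge c_0)$. Each $e'\in\dn(d\wedge e)$ lies in $\dn(b\wedge c)$ and in $\dn(e'\wedge c_0)$, so $(d,e')\in J$. Hence $(d,e)\in J$.

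Now let $U,U'$ be downward closed, and take $J=j(U\cap U')$. The inclusion defining $J'$ holds for $(b,c)\in U$ and $(b_0,c_0)\in U'$. It therefore holds for $(b,c)\in jU$ and then, by symmetry, for $(b_0,c_0)\in jU'$. Taking the two pairs equal, we get $jU\cap jU'=j(U\cap U')$. So $Z$ is a locale, with the sets $j\{z\}$ as base, and it is set-presented by Set Compactness. The same identity and the first two rules show that
$$f^-(y)=j(\dn y\times B),\qquad g^-(y)=j(B\times\dn y)$$
are frame homomorphisms. The third rule gives $f\leq g$.

For $a\in B$, the class $I_a\cap(B\times B)$ is closed under the three rules and includes $\dn a\times B$, so it includes $f^-(a)$. If $f=g$, it follows that $(b,a)\in I_a$ for all $b\in B$, and $(\top,a)\in I_a$ by (L). The converse is Lemma \ref{sep}. \qed

With Sep in place of REA, and arbitrary covers in the rules, the same construction gives a locale $Z$ for every $Y$. So the two definitions also agree in CZF+Sep, and in IZF.

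The proof of (A) in \cite{CuE} applies Fullness once, to collect opens lying between $f^-(c)$ and $f^-(a)$ for $c\prec a$. We shall apply it at each step of a derivation of $(\top,a)\in I_a$, in the following form.

\begin{lem}[CZF]\label{join}
Let $X$ be a locale, $S$ a subset of $X$ and $\mathcal W$ a set. There is a subset $S^+$ of $X$ with this property. If $W\in\mathcal W$, if $t$ and $t_w$ $(w\in W)$ are in $X$, and if $(\forall w\in W)(\exists s\in S)\,t_w\leq s\leq t$, then $\bigvee_{w\in W}t_w\leq s\leq t$ for some $s\in S^+$.
\end{lem}

\pf By Fullness and Strong Collection, there is a set $F$ of relations with values in $S$ such that every total relation from a member $W$ of $\mathcal W$ to $S$ includes a total one belonging to $F$. Put $S^+=\{\bigvee\mathrm{ran}(\rho):\rho\in F\}$. Given the data, choose $\rho\in F$ total on $W$ and included in the set $\{(w,s)\in W\times S:t_w\leq s\leq t\}$. Then $s=\bigvee\mathrm{ran}(\rho)$ is as required. \qed

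\begin{thm}[CZF]\label{main}
Let $X$ be set-presented and $Y$ totally unordered. Then $\Hom(X,Y)$ is included in a set. If $Y$ is set-presented, $\Hom(X,Y)$ is a set.
\end{thm}

\pf Fix $a\in B_Y$. Say that a subset $S$ of $X$ \emph{serves} the pair $(b,c)$ if, for every $f\in\Hom(X,Y)$ and every $x\in B_X$ with $x\leq f^-(b)$, there is $s\in S$ such that
$$x\wedge f^-(c)\leq s\leq f^-(a).$$
We show that the class of pairs served by some set is closed under the rules defining $I_a$.

(Ax) If $b\leq a$, then $B_X$ serves $(b,c)$: take $s=x$.

(O) If $x\leq f^-(b)$, then $x\wedge f^-(c)=x\wedge f^-(b\wedge c)$. So a set serving $(b,b\wedge c)$ serves $(b,c)$.

(R) Let $c\leq\bigvee V$, and suppose that each $(b,v)$, $v\in V$, is served by some set. By Strong Collection and Union, a single set $S$ serves them all. Form $S^+$ with $\mathcal W=\{V\}$. Given $f$ and $x\leq f^-(b)$, apply Lemma \ref{join} to $t_v=x\wedge f^-(v)$ and $t=f^-(a)$. Since $x\wedge f^-(c)\leq\bigvee_v t_v$, the set $S^+$ serves $(b,c)$.

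(L) Let $b\leq\bigvee V$, and again let a single set $S$ serve all $(v,c)$, $v\in V$. Form $S^+$ with $\mathcal W=\bigcup_{x\in B_X}C(x)$, where $C$ is the presentation of $X$. Given $f$ and $x\leq f^-(b)$, the set
$$U=\{w\in B_X:(\exists v\in V)\,w\leq f^-(v)\}$$
satisfies $x\leq\bigvee U$, so it includes some $W\in C(x)$. For each $w\in W$ there is $s\in S$ with $w\wedge f^-(c)\leq s\leq f^-(a)$. Apply Lemma \ref{join} to $t_w=w\wedge f^-(c)$ and $t=f^-(a)$. Since $x\leq\bigvee W$, the set $S^+$ serves $(b,c)$.

As $Y$ is totally unordered, some set $S$ serves $(\top,a)$. Form $S^+$ with $\mathcal W=\{B_X\}$. For any $f$, the lemma applied to $t_x=x\wedge f^-(a)$ gives $s\in S^+$ with $f^-(a)\leq s\leq f^-(a)$. Thus $f^-(a)\in S^+$ for \emph{every} $f\in\Hom(X,Y)$.

By Strong Collection over $a\in B_Y$, one set $T$ contains all the values $f^-(a)$. Hence $\Hom(X,Y)\subseteq T^{B_Y}$, and the last assertion follows. \qed

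\begin{cor}[CZF]
The category of set-presented totally unordered locales is locally small, and so are its full subcategories of Hausdorff and of regular locales.
\end{cor}

We now show that the separation condition is the weakest possible. The argument for $i$ below is that of the Main Lemma of \cite{CuE}, applied to the maps provided by Lemma \ref{generic}.

\begin{thm}[CZF+REA]\label{converse}
Let $Y$ be a set-presented locale.
\begin{itemize}
\item[$i.$] Assume GUP. Then $\Hom(X,Y)$ is a set for every set-presented $X$ if and only if $Y$ is totally unordered.
\item[$ii.$] If $\Hom(X,Y)$ is a set for every set-presented $X$, and $Y$ is not totally unordered, then $\Omega_\emptyset$ is a set.
\end{itemize}
\end{thm}

\pf Take $f\leq g:Z\to Y$ as in Lemma \ref{generic}, and assume that $\Hom(Z,Y)$ is a set. For $p\in\Omega$ let $e_p=\bigvee\{z\in\{\top\}:p\}\in Z$, and put
$$h_p^-(y)=f^-(y)\vee(e_p\wedge g^-(y)).$$
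This preserves joins and $\top$, and it preserves binary meets because $f\leq g$. So $h_p\in\Hom(Z,Y)$. Moreover $p$ implies $h_p=g$, and $\neg p$ implies $h_p=f$.

$i.$ By GUP, one element of $\Hom(Z,Y)$ equals $h_{[\emptyset\in x]}$ for all sets $x$. Hence $f=g$, and $Y$ is totally unordered. The other direction is Theorem \ref{main}.

$ii.$ Here $f\neq g$, so $h_p=f$ is equivalent to $\neg p$. Therefore $\Omega_\emptyset=\{[h\neq f]:h\in\Hom(Z,Y)\}$, a set by Replacement. \qed

\noindent\textbf{Remarks.} The other assumptions in Theorem \ref{main} are needed as well.

$i.$ The locale $X$ cannot be arbitrary: by \cite{CuE}, $\Hom(X,\Pow(\{0,1\}))$ is a proper class under GUP when $X$ is Boolean and non-degenerate.

$ii.$ The presentation of $Y$ is superfluous in CZF+Sep, but not in CZF+REA, even for $X=1$ and $Y$ regular. Indeed, take the Boolean locale $Y=\Omega_\emptyset$. A map $1\to Y$ must have $f^-(\top)=\top$, and condition 3 then says that $\neg\neg(\top\in U)$ implies $\top\in U$ for all $U\subseteq\{\top\}$. So $\Hom(1,Y)$ is inhabited if and only if REM holds. If it were a set, REM would be small, and Lemma \ref{kripke} applies.

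$iii.$ The first assertion fails for CZF$_{exp}$. For $X=1$ and $Y$ the locale $R$ of real numbers, it implies that the Dedekind reals form a set, which CZF$_{exp}$ does not prove \cite{LR}.

\paragraph{Existence of Stone-\v{C}ech compactification.}
A \emph{scale} from $x$ to $y$ is a family $(c_t)$ of opens, indexed by the rationals in $[0,1]$, with $c_0=x$, $c_1=y$ and $c_t\prec c_{t'}$ for $t<t'$. We write $x\ri y$ if there is one. A locale is \emph{completely regular} if a function $rc:B\to\Pow(B)$ is given with $a=\bigvee rc(a)$ and $b\ri a$ for all $b\in rc(a)$. It is \emph{compact} if every cover of $\top$ has a finite subcover. The \emph{Stone-\v{C}ech compactification} $\eta:X\to\beta X$ is the reflection of $X$ into compact completely regular locales. The locales $R$ and $[0,1]$ are completely regular, $[0,1]$ is compact, and in CZF both are set-presented (see \cite{A,CuE}).

We use the following standard facts \cite[IV.1]{J82}, whose proofs need neither choice nor Fullness.
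\begin{itemize}
\item[(a)] The relation $\ri$ is included in $\prec$, interpolates, is preserved by frame homomorphisms, and is closed under finite meets and joins of pairs. If $x'\leq x\ri y\leq y'$, then $x'\ri y'$ and $y^*\ri x^*$. In a scale, $c_t\ri c_{t'}$ for $t<t'$.
\item[(b)] $x\ri y$ if and only if there is $h:X\to[0,1]$ with $x\leq h^-[0,\frac13)$ and $h^-[0,\frac23)\leq y$.
\item[(c)] In a compact locale, if $z\prec\bigvee U$ then $z$ is below the join of a finite subset of $U$. Hence, in a compact completely regular locale, $z\prec y$ implies $z\ri y$, and also $z\leq b\prec y$ for some $b$ in the set $\bar B$ of finite joins of basic opens.
\end{itemize}

Call a subset $S$ of $X$ \emph{separating} if $x\ri y$ implies $x\leq s\leq y$ for some $s\in S$. The next proof carries out the round ideal construction of \cite{BM} over a sublattice that is a set, in the spirit of \cite{CuSC}. It involves no inductively generated cover, which is why REA is not needed.

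\begin{lem}[CZF$_{exp}$]\label{round}
If $\Hom(X,[0,1])$ is a set, then $\beta X$ exists. If $\beta X$ exists, then $X$ has a separating set.
\end{lem}

\pf Assume that $\Hom(X,[0,1])$ is a set, and let $D$ be the sublattice of $X$, with $\bot$ and $\top$, generated by the opens $h^-[0,\frac13)$. It is a set. By (b), $D$ is separating and $\ri$ is small. By interpolation, $x\ri y$ implies $x\ri d\ri y$ for some $d\in D$.

Let $L$ be the class of ideals $I$ of $D$ that are \emph{round}: each $d\in I$ has $d\ri e$ for some $e\in I$. By (a), $L$ contains $D$ and is closed under binary intersections and under joins of sets of ideals. So it satisfies the distributive law, and every cover of its top $D$ has a finite subcover. For $x\in X$, the set $\Dn x=\{d\in D:d\ri x\}$ is in $L$, and $I=\bigcup_{d\in I}\Dn d$ for $I\in L$. Thus $L$ is a compact locale with base $\{\Dn d:d\in D\}$.

Suppose $x\ri y$. Choose $d,e,d'\in D$ with $x\ri d\ri e\ri y$ and $d^*\ri d'\ri x^*$. Then $d'\vee e=\top$, so $\Dn(x^*)\vee\Dn y=D$. As $\Dn(x^*)\cap\Dn x=\{\bot\}$, we get $\Dn x\prec\Dn y$. It follows that $\Dn$ takes scales to scales, and $L$ is completely regular with $rc(I)=\{\Dn d:d\in I\}$. The formula $\eta^-(I)=\bigvee I$ defines a dense map $\eta:X\to L$.

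Let $f:X\to Y$, with $Y$ compact and completely regular. For $y\in Y$ put
$$\varphi(y)=\{d\in D:d\leq f^-(z)\mbox{ for some }z\prec y\}.$$
This is a set, since by (c) we may take $z\in\bar B_Y$, and it is an ideal. Observe that
$$z\prec y\ \Longrightarrow\ f^-(z)\ri e\mbox{ for some }e\in\varphi(y).\eqno{(\dagger)}$$
Indeed, $z\ri z'\ri y$ for some $z'$, and we take $e\in D$ with $f^-(z)\ri e\ri f^-(z')$. By $(\dagger)$, $\varphi(y)$ is round, and $\bigvee\varphi(y)=f^-(y)$ by regularity of $Y$.

The map $\varphi$ preserves finite meets because $\prec$ is closed under them. For joins, let $d\leq f^-(z)$ with $z\prec\bigvee U$. By regularity and (c), $z\leq z_1\vee\dots\vee z_n$ with $z_i\prec y_i\in U$. By $(\dagger)$, $d\leq e_1\vee\dots\vee e_n$ with $e_i\in\varphi(y_i)$. So $\varphi$ is a frame homomorphism, and gives a map $f^\beta:L\to Y$ with $f^\beta\circ\eta=f$. It is unique by Lemma \ref{sep}.$ii$, whose proof does not use Fullness. Hence $L=\beta X$.

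Now assume that $\beta X$ exists. Given $x\ri y$, take $h$ as in (b) and its extension $k:\beta X\to[0,1]$. By (c), some $b\in\bar B_{\beta X}$ lies between $k^-[0,\frac13)$ and $k^-[0,\frac23)$, and then $x\leq\eta^-(b)\leq y$. So $\{\eta^-(b):b\in\bar B_{\beta X}\}$ is separating. \qed

\begin{thm}[CZF]\label{beta}
For any locale $X$, the following are equivalent:
\begin{itemize}
\item[$i.$] $\beta X$ exists;
\item[$ii.$] $\Hom(X,[0,1])$ is a set;
\item[$iii.$] $\Hom(X,Y)$ is a set for every completely regular set-presented $Y$.
\end{itemize}
\end{thm}

\pf Clearly $iii$ implies $ii$. In view of Lemma \ref{round}, it remains to derive $iii$ from the existence of a separating set $S$. Form $S^+$ as in Lemma \ref{join}, with $\mathcal W=\{rc(a):a\in B_Y\}$. For $f:X\to Y$ and $b\in rc(a)$ we have $f^-(b)\ri f^-(a)$, so a member of $S$ lies between these two opens. As $f^-(a)=\bigvee_{b\in rc(a)}f^-(b)$, we get $f^-(a)\in S^+$. Thus $\Hom(X,Y)$ is included in the set $(S^+)^{B_Y}$. \qed

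Together with Theorem \ref{main}, this gives:

\begin{cor}[CZF]\label{allsp}
Every set-presented locale has a Stone-\v{C}ech compactification.
\end{cor}

This applies to every locally compact locale. It also applies to the locale of opens of any topological space whose points form a set and which has a set $B$ of basic opens. To present such a locale, use Fullness and Strong Collection to obtain a set $F$ of relations with values in $B$, such that each total relation from some $b\in B$ to $B$ includes a total one in $F$. Then put $C(b)=\{\mathrm{ran}(\rho):\rho\in F,\ b\subseteq\bigcup\mathrm{ran}(\rho)\}$.

Without Fullness the corollary fails already for the natural numbers.

\begin{prop}[CZF$_{exp}$]
The discrete locale $\Pow(\omega)$ has a Stone-\v{C}ech compactification if and only if the Dedekind reals form a set. By \cite{LR}, therefore, CZF$_{exp}$ does not prove that it has one.
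\end{prop}

\pf Maps $\Pow(\omega)\to[0,1]$ correspond to sequences of Dedekind reals in the unit interval. If the reals form a set, so do these maps, and Lemma \ref{round} gives the compactification.

Conversely, let $S$ be a separating set, and identify $\omega$ with the set of pairs $p<q$ of rationals. For an open, located left cut $\xi$ put
$$c_t=\{(p,q):(1-t)q+tp\in\xi\}.$$
By locatedness this is a scale, so $c_0\subseteq s\subseteq c_1$ for some $s\in S$. Since $\xi$ is open, $\xi=\{p:(\exists q)\,(p,q)\in s\}$. So all the reals lie in one set, from which they can be separated by a bounded formula. \qed

Theorem \ref{main} also shows that the role of $[0,1]$ in (B) is not special. Following Engelking and Mr\'owka \cite{EM}, call a locale \emph{$E$-compact} if it is isomorphic to a closed sublocale of a power $E^J$, with $J$ a set. In CZF+REA, powers of a set-presented $E$ exist in the category of all locales, and they and their closed sublocales are set-presented, being inductively generated \cite{A,CSSV}.

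\begin{thm}[CZF+REA]
Let $E$ be a set-presented Hausdorff locale. A locale $X$ has an $E$-compact reflection if and only if $\Hom(X,E)$ is a set. In particular, every set-presented locale has one.
\end{thm}

\pf If $X\to P$ is the reflection, then $\Hom(X,E)\cong\Hom(P,E)$, which is a set by Theorem \ref{main}.

Conversely, let $I=\Hom(X,E)$ be a set, and let $e:X\to E^I$ have $h$-th component $h$. Let $u$ be the join of the basic opens that $e^-$ sends to $\bot$, and $P$ the closed complement of $u$. Then $e$ factors through a dense map $\eta:X\to P$. Let $f:X\to Y$, where $Y$ is the closed complement of an open $v$ of $E^J$. The components $f_j$ of $f$ belong to $I$. They define $\psi:E^I\to E^J$, whose $j$-th component is the projection indexed by $f_j$. Then $\psi\circ e$ is $f$ followed by the inclusion of $Y$, so $e^-\psi^-(v)=\bot$ and $\psi^-(v)\leq u$. Hence $\psi$ restricts to a map $P\to Y$ extending $f$. Uniqueness follows by applying Lemma \ref{sep}.$ii$ to each component.

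The last assertion is again Theorem \ref{main}. \qed

For $E=R$ one obtains a localic form of Hewitt's realcompactification.

We turn to (C), and determine what the unrestricted theorem asserts over CZF. A locale is \emph{De Morgan} if $x^*\vee x^{**}=\top$ for all $x$, as is the case for Boolean locales. Other obstructions to the constructive theory of these locales are given in \cite{CuP}.

\begin{thm}[CZF]\label{strength}
The following are equivalent, the first two being schemes:
\begin{itemize}
\item[$i.$] every locale has a Stone-\v{C}ech compactification;
\item[$ii.$] every Boolean locale has a Stone-\v{C}ech compactification;
\item[$iii.$] $\Omega_r$ is a set for every $r\in\Omega$.
\end{itemize}
Moreover, if a single De Morgan locale with $\bot\neq\top$ has a Stone-\v{C}ech compactification, then $\Omega_\emptyset$ is a set.
\end{thm}

\pf In a Boolean locale $x\ri x$ for all $x$, so a separating set contains every open. Applied to $\Omega_r$, Lemma \ref{round} thus shows that $ii$ implies $iii$.

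Assume $iii$, and let $X$ be a locale with base $B$. The union $T$ of the sets $\Omega_{[b\wedge c=\bot]}$, for $b,c\in B$, is a set. For $t\in T^{B\times B}$ put
$$s_t=\bigvee\{b\in B:(\forall c\in B)\,t(b,c)\},$$
and let $S$ be the set of all $s_t$. Given $y\in X$, the function $t(b,c)=[c\leq y\to b\wedge c=\bot]$ belongs to $T^{B\times B}$, because $p\to r$ always lies in $\Omega_r$. For this $t$ we have $s_t=y^*$. So $S$ contains all pseudocomplements. Since $x\ri y$ implies $x\leq x^{**}\leq y$, it is separating. By the proof of Theorem \ref{beta}, $\beta X$ exists. Thus $iii$ implies $i$, which trivially implies $ii$.

Finally, let $X$ be De Morgan, with $\bot\neq\top$ and with a separating set $S$. Then $x^*\ri x^*$, so $x^*\in S$, for every $x$. For $e_p=\bigvee\{z\in\{\top\}:p\}$, the equation $e_p^*=\top$ is equivalent to $\neg p$. Hence $\Omega_\emptyset=\{[s\neq\top]:s\in S\}$. \qed

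Condition $iii$ follows from Powerset and implies the negative power set axiom. By Rathjen's theorem, CZF with the unrestricted Stone-\v{C}ech theorem therefore has exactly the proof-theoretic strength of CZF with Powerset. Since GUP refutes that $\Omega_\emptyset$ is a set, (C) follows as well.

\paragraph{Conclusion.}
For set-presented locales, Stone-\v{C}ech compactification requires nothing beyond the axioms of CZF. For all locales, it has the strength of the Powerset Axiom. The smallness of homsets behind the positive result depends on neither compactness nor regularity, but only on the triviality of the specialization order of the codomain.

Two limits of this statement should be noted. First, in CZF alone we have used the inductive form of Isbell's axiom. We have shown it equivalent to the form that quantifies over all locales only with REA (for set-presented locales) or with Sep. Second, the axiom concerns generalized points. Palmgren's theorem that a set-presented space whose ordinary points are all maximal has a set of points (see \cite{vdB}) starts from a weaker hypothesis, and is not recovered here.

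\end{document}
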